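\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\arb}{{\rm Arb}}
\newcommand{\dens}[1]{\widetilde{\nabla}^{\rm m}_{#1}}

\begin{document}
\begin{frontmatter}
\title{Sharp Polynomial Bounds for Generalized Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\arb_p(G)$ be the least number of colours in an edge colouring of a multigraph $G$ under which each cycle is rainbow or has more than $p$ colours. Let $\nabla$ be the largest density of a multigraph that has a $\leq(p-1)$-subdivision in $G$. Ne\v set\v ril, Ossona de Mendez and Zhu bounded $\arb_p(G)$ by a polynomial in $\nabla$, whose degree in their proof is exponential in $p$. We show that the optimal degree is exactly $p$. For $p\geq3$ we prove the finer bound $\arb_p(G)\leq C_p\,\mu\,\nabla^{p-1}$, where $\mu$ is the largest edge multiplicity. This bound is tight, up to the constant $C_p$, over the whole range of $\mu$ and $\nabla$.
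\end{abstract}

\begin{keyword}
edge colouring \sep arboricity \sep shallow topological minor
\MSC 05C15
\end{keyword}
\end{frontmatter}

\section{Introduction}
How sparse must a graph be if a given number of edge colours is to put more than $p$ colours on each of its long cycles, and no repeated colour on any short one? For $p=1$ this asks for a partition into forests. Writing $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, a theorem of Nash-Williams \cite{NW} gives the number of forests required as
\begin{equation}
\label{eq:nw}
\arb(G)=\max_{H\subseteq G,\ |H|>1}\left\lceil\frac{\|H\|}{|H|-1}\right\rceil .
\end{equation}

For general $p$, the question was studied by Ne\v set\v ril, Ossona de Mendez and Zhu \cite{NOZ}. Their {\em generalized $p$-arboricity} $\arb_p(G)$ is the least number of colours in an edge colouring that gives each cycle $\gamma$ at least $\min(|\gamma|,p+1)$ colours. Here multigraphs are finite and loopless, and two parallel edges form a cycle. For a half-integer $r$, let $\dens{r}(G)$ be the maximum of $\|H\|/|H|$ over all {\em multigraphs} $H$ such that $G$ contains a subdivision of $H$ with at most $2r$ new vertices on each edge. The main theorem of \cite{NOZ} provides polynomials $P_p$ with
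\begin{equation}
\label{eq:noz}
\Bigl(\dens{\frac{p-1}{2}}(G)\Bigr)^{1/p}\leq\arb_p(G)\leq P_p\Bigl(\dens{\frac{p-1}{2}}(G)\Bigr).
\end{equation}
These polynomials come from a recursion on fraternal completions, and the degrees it produces grow exponentially with $p$.

Later work on $\arb_p$ has dealt with graphs of large girth \cite{BBCFGM,LO}. For graphs of maximum degree $\Delta$, proper colourings and $p\geq3$, Greenhill and Pikhurko \cite{GP} had shown that the worst case needs a number of colours of order $\Delta^{\lceil p/2\rceil}$. For the related weak $r$-colouring number, Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos \cite{GKRSS} obtained a bound of degree $3r$ in the density of the simple topological minors at depth $r-1$. We are not aware of a published improvement of \eqref{eq:noz}.

In this paper we determine the best possible degree of $P_p$. We shall prove (Theorem~\ref{thm:main}) that for each $p\geq 1$ there is a constant $C_p$ with
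\begin{equation}
\label{eq:main}
\arb_p(G)\leq C_p\Bigl(\dens{\frac{p-1}{2}}(G)\Bigr)^{p}.
\end{equation}
For $p\geq3$, one of the $p$ factors can be replaced by the largest edge multiplicity $\mu(G)$:
\begin{equation}
\label{eq:fine}
\arb_p(G)\leq C_p\,\mu(G)\Bigl(\dens{\frac{p-1}{2}}(G)\Bigr)^{p-1}.
\end{equation}
Both bounds are tight up to the value of $C_p$ (Lemma~\ref{lem:apex}). In particular, the optimal degree for simple graphs is $p-1$ when $p\geq3$.

Section~\ref{sec:ex} gives the extremal examples. In Section~\ref{sec:paths} we split a sparse graph into a forest and a graph of small degree, and we order its vertices so that few short paths descend through the forest. Section~\ref{sec:bounds} derives \eqref{eq:main} and \eqref{eq:fine}, using two colouring lemmas whose longer proofs occupy Section~\ref{sec:proofs}. Section~\ref{sec:two} treats \eqref{eq:fine} for $p=2$, which we obtain only up to a logarithmic factor.

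\section{Apex Graphs and Theta Graphs}
\label{sec:ex}
For a vertex set $S$, an {\em $S$-path} is a path with two distinct ends in $S$ and no other vertex in $S$. For a positive integer $d$, call $G$ {\em $(p,d)$-sparse} if $\dens{(p-1)/2}(G)\leq d$. Equivalently:
\begin{quote}
for every $S\subseteq V(G)$, a family of internally disjoint $S$-paths of length at most $p$ has at most $d|S|$ members.
\end{quote}
This property passes to subgraphs and to smaller values of $p$.

As in \cite{GP}, we force many colours by placing many edges pairwise on short cycles. A single vertex of large degree does this efficiently.

\begin{lemma}
\label{lem:apex}
For all integers $p\geq2$ and $1\leq\mu\leq d$, there is a $(p,d)$-sparse multigraph $G$ with $\mu(G)\leq\mu$ and
$$\arb_p(G)\geq\frac{\mu}{2}\Bigl(\frac{d}{2p}\Bigr)^{p-1}.$$
\end{lemma}
\begin{proof}
Let $q=1+\lfloor d/(2p-2)\rfloor$. Take the graph on $\{1,\dots,q\}^{p-1}$ in which two words are adjacent when they differ in exactly one position. Join a new vertex $z$ to each word by $\lceil\mu/2\rceil$ parallel edges. Each word has degree $(p-1)(q-1)+\lceil\mu/2\rceil\leq d$, and each $S$-path has an end other than $z$. So $G$ is $(p,d)$-sparse.

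Any two words are at distance at most $p-1$ in $G-z$. Hence any two edges at $z$ lie on a cycle of length at most $p+1$, and these $\lceil\mu/2\rceil q^{p-1}$ edges need distinct colours.
\end{proof}

The exponent in the lower bound of \eqref{eq:noz} is already optimal.

\begin{lemma}
\label{lem:theta}
For each $p\geq1$ there are multigraphs $G$ with $\nabla=\dens{(p-1)/2}(G)$ arbitrarily large and $\arb_p(G)\leq p\,(2\nabla)^{1/p}$.
\end{lemma}
\begin{proof}
For $N\geq p$, join two vertices by $\binom Np$ internally disjoint paths of length $p$. Then $2\nabla\geq\binom Np\geq(N/p)^p$. Giving each path its own $p$-subset of $N$ colours shows that $\arb_p(G)\leq N$.
\end{proof}

\section{Paths in Sparse Graphs}
\label{sec:paths}
From now on $p\geq2$, and constants hidden in $O(\cdot)$ depend on $p$ alone.

\begin{lemma}
\label{lem:short}
In a simple $(p,d)$-sparse graph, two vertices are joined by $O(d^{k-1})$ paths of length $k$, for $1\leq k\leq p$. Consequently each edge lies on $O(d^{p-1})$ cycles of length at most $p+1$.
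\end{lemma}
\begin{proof}
The case $k=1$ is clear. For $k\geq2$, a maximal family of internally disjoint paths of length $k$ between the two vertices has at most $2dk$ interior vertices. Every path to be counted passes through one of them, and is cut there into paths of lengths $i,j\geq1$ with $i+j=k$. By induction there are $O(d\cdot d^{i-1}d^{j-1})$ possibilities for each $i$.
\end{proof}

\begin{lemma}
\label{lem:sample}
Let $H$ be a $(2,d)$-sparse multigraph with vertex weights $q(u)\geq0$. Let $T$ be the set of vertices having two disjoint sets of neighbours, each of weight at least $1$. Then $|T|\leq6d\sum_uq(u)$.
\end{lemma}
\begin{proof}
Put each vertex $u$ in a set $S$ independently with probability $\min(1,q(u))$. A vertex of $T$ has two neighbours in $S$ with probability at least $(1-1/{\rm e})^2>1/3$. By sparseness, at most $|S|+d|S|\leq2d|S|$ vertices have two neighbours in $S$. Now take expectations.
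\end{proof}

For $S\subseteq V(H)$, let $n_k(S)$ be the number of vertices with at least $k$ neighbours in $S$. Weight $3/k$ on $S$ and weight $0$ elsewhere give
\begin{equation}
\label{eq:nk}
n_k(S)\leq\frac{18d\,|S|}{k}\qquad(k\geq2).
\end{equation}

The next proof removes edges with two ends of small degree, as He, Hou, Lih, Shao, Wang and Zhu \cite{HHLSWZ} did for planar graphs.

\begin{lemma}
\label{lem:forest}
The edges of a simple $(2,d)$-sparse graph can be partitioned into a forest $F$ and a graph $B$ of maximum degree $O(d\log 2d)$.
\end{lemma}
\begin{proof}
Choose an integer $\lambda=O(d\log2d)$ with $\lambda\geq11d+18d\ln\lambda$. We show by induction that each such graph $H$ has a partition with $\Delta(B)\leq\lambda$. If a vertex has degree at most $1$, delete it, apply induction, and add its edge, if any, to $F$. If both ends of an edge have degree at most $\lambda$, delete this edge, apply induction, and add it to $B$.

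Suppose that $H$ is non-empty and neither step applies. The set $S$ of vertices of degree greater than $\lambda$ is non-empty. Every other vertex has between $2$ and $\lambda$ neighbours, all in $S$. By \eqref{eq:nk},
$$\lambda|S|<2\|H[S]\|+n_2(S)+\sum_{k=2}^{\lambda}n_k(S)\leq(11d+18d\ln\lambda)|S|,$$
a contradiction.
\end{proof}

The logarithm does not appear in the spectral radius $\rho(B)$. To see this we refine the orientation bound of Hayes \cite{Hayes}, by letting the weights vary from edge to edge.

\begin{lemma}
\label{lem:rho}
A simple $(2,d)$-sparse graph $H$ of maximum degree $\Delta$ has $\rho(H)=O(d+\Delta/\sqrt d)$.
\end{lemma}
\begin{proof}
We place the vertices in a linear order, largest first, so that each has at most $6d$ smaller neighbours. Let $S$ be the set of vertices not yet placed. Each $t\notin S$ has a number $r_S(t)\leq6d$ of neighbours in $S$. By \eqref{eq:nk} and $n_1(S)\leq\Delta|S|$,
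$$\sum_{v\in S}\ \sum_{t\in N(v)\setminus S}\sqrt{r_S(t)}=\sum_{t\notin S}r_S(t)^{3/2}\leq\frac32\sum_{k=1}^{6d}\sqrt k\,n_k(S)=O(\Delta+d^{3/2})|S|.$$
Also $H[S]$ has average degree at most $2d$. By Markov's inequality, some $v\in S$ has at most $6d$ neighbours in $S$ and has inner sum $O(\Delta+d^{3/2})$. Place this vertex next.

For an edge $tv$ with $t>v$, let $r(tv)$ count the neighbours of $t$ that are at most $v$. For fixed $t$ these numbers are distinct and at most $6d$. For fixed $v$ their square roots sum to $O(\Delta+d^{3/2})$. So every real vector $x$ satisfies
$$\sum_{tv}2x_tx_v\leq\sum_{tv}\left(\sqrt{\frac{d}{r(tv)}}\,x_t^2+\sqrt{\frac{r(tv)}{d}}\,x_v^2\right)=O\Bigl(d+\frac{\Delta}{\sqrt d}\Bigr)\sum_ux_u^2.\qedhere$$
\end{proof}

We use the spectral radius through the following fact: at most $\rho(H)^k|S|$ walks of length $k$ in $H$ have both ends in a given set $S$.

Suppose that the vertices are linearly ordered. A path is {\em weak} if its last vertex is its smallest one. It is {\em strong} if, in addition, its first vertex is its second smallest one. These are the paths behind the generalized colouring numbers of Kierstead and Yang \cite{KY}. Cutting a weak path at each vertex smaller than all the preceding ones decomposes it into strong paths. Given a partition $E(G)=B\cup F$, a path is a {\em $B$-path} if all its edges are in $B$, and is {\em marked} otherwise.

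The next lemma shows that a mark saves almost a factor $d$. The greedy construction of the order and the use of a maximal family of disjoint paths follow \cite{Dvorak,GKRSS}.

\begin{lemma}
\label{lem:order}
Let $G$ be simple and $(p,d)$-sparse. There are a linear order on $V(G)$, a partition $E(G)=B\cup F$ and a number $\lambda$ with $d\leq\lambda=O(d\log2d)$ such that:
\begin{itemize}
\item[\rm(a)] $\Delta(B)\leq\lambda$ and $\rho(B)=O(d)$;
\item[\rm(b)] each vertex is joined by $F$ to at most one smaller vertex;
\item[\rm(c)] for $1\leq k\leq p$, each vertex starts $O(d^k)$ weak paths of length $k$, of which $O(\lambda^{k-1})$ are marked.
\end{itemize}
\end{lemma}
\begin{proof}
Take $B$ and $F$ from Lemma~\ref{lem:forest}, and put $\lambda=\max(d,\Delta(B))$. By Lemma~\ref{lem:rho}, $\rho=\rho(B)=O(d)$. We place the vertices, largest first, so that for $1\leq k\leq p$ each of them starts at most $3p\rho^k$ strong $B$-paths of length $k$ and at most $a_k\lambda^{k-1}$ marked strong paths of length $k$. The constants $a_k$ are defined below and depend only on $p$ and $k$.

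Let $S$ be the set of vertices not yet placed. A path from $t\notin S$ that meets $S$ exactly in its last vertex is weak, and its strong pieces start at placed vertices. A marked piece of length $i$ has at most $a_i\lambda^{i-1}$ possibilities, and an unmarked one at most $\lambda^i$. Hence $t$ starts at most $b_j\lambda^{j-1}$ marked paths of length $j$ of this kind, where $b_j$ depends only on $a_1,\dots,a_j$.

We claim that there are at most $c_k\lambda^{k-1}|S|$ marked $S$-paths of length $k$, counted with their direction, where
$$c_1=2,\qquad c_k=\sum_{i=1}^{k-1}(k\,b_ib_{k-i}+b_i+b_{k-i})\quad(k\geq2).$$
For $k=1$ this holds because $F$ is a forest. For $k\geq2$, let $T$ be the set of interior vertices of a maximal family of internally disjoint $S$-paths of length $k$. Then $|T|\leq k\lambda|S|$. Each marked $S$-path of length $k$ is cut by some $t\in T$ into parts of lengths $i,j\geq1$.
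\begin{itemize}
\item If both parts are marked, choose $t$ and then the two parts. There are at most $|T|\,b_ib_j\lambda^{k-2}$ choices.
\item If the part of length $i$ is a $B$-path, choose its end in $S$, follow it to $t$, and then choose the marked part. There are at most $|S|\lambda^i\,b_j\lambda^{j-1}$ choices. The remaining case is symmetric.
\end{itemize}
This proves the claim.

Define $a_k=3pc_k$; this involves only $a_1,\dots,a_{k-1}$. There are at most $\rho^k|S|$ unmarked $S$-paths of length $k$. If $v\in S$ is placed next, the strong paths from $v$ are exactly the $S$-paths from $v$. Each of our $2p$ requirements therefore fails for at most $|S|/(3p)$ choices of $v$, and some choice satisfies them all.

Decomposing into strong paths, we see that each vertex starts $O(\rho^k)$ weak $B$-paths and $O(\lambda^{k-1})$ marked weak paths of length $k$. Since $\lambda^{k-1}=O(d^k)$, this gives (c).

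Finally, root the trees of $F$, and move to $B$ each edge whose child end is smaller than its parent end. This gives (b) and preserves (c). Degrees in $B$ grow by at most $a_1+1$. Increasing $\lambda$ by this amount and applying Lemma~\ref{lem:rho} again gives (a).
\end{proof}

\section{Upper Bounds on $\arb_p(G)$}
\label{sec:bounds}
We shall repeatedly colour an auxiliary graph greedily. If each of its subgraphs $H$ has $\|H\|\leq D|H|$, we say that it has {\em density at most $D$}; then $2D+1$ colours suffice. This applies whenever the graph is built by joining each vertex to at most $D$ vertices chosen for it.

The case $p=2$ of \eqref{eq:main} needs only Lemma~\ref{lem:sample}.

\begin{lemma}
\label{lem:two}
Every $(2,d)$-sparse multigraph $G$ has $\arb_2(G)=O(d^2)$.
\end{lemma}
\begin{proof}
Let $K=25d^2$. We claim that each $H\subseteq G$ with at least one edge has an edge $zv$ with
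$$\sum_{u\in N_H(v)\setminus\{z\}}\deg_H(u)\leq K.$$
Suppose not, and discard isolated vertices. List the neighbours of any vertex by non-increasing degree. The degrees after the first sum to more than $K$. So those in even positions sum to more than $K/2$, and so do those in odd positions. Lemma~\ref{lem:sample} with $q(u)=2\deg_H(u)/K$ gives $|H|\leq24d\|H\|/K<|H|$, which is absurd.

Delete the edges of $G$ one at a time, always choosing an edge $zv$ as in the claim. In an auxiliary graph on $E(G)$, join $zv$ to the edges that meet $N(v)\setminus\{z\}$ in the multigraph present at its deletion. For each vertex, also join pairwise its last $K$ edges to be deleted (all its edges if it has fewer). Finally, join parallel edges. As $\mu(G)\leq 2d$, this graph has density $O(d^2)$. Colour it properly.

Cycles of length $2$ are rainbow. In a longer cycle, let $zv$ be the first edge deleted, and let $u\neq z$ be the other neighbour of $v$ on the cycle. At that time $u$ has degree at most $K$. So $zv$ and the two edges of the cycle at $u$ get three colours.
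\end{proof}

Now let $p\geq3$, let $G$ be simple and $(p,d)$-sparse, and fix the order, $B$, $F$ and $\lambda$ given by Lemma~\ref{lem:order}. If $uv\in F$ and $u>v$, we call $v$ the {\em parent} of $u$ and $uv$ the {\em parent edge} of $u$. The step from $u$ to $v$ is {\em rootward}. A vertex has at most one parent edge, and $F$ is a forest. Note that a rootward step is a marked weak path.

\begin{definition}
A path of length $\ell\leq p$ is {\em cheap} if it can be cut into edges of $B$ and $s$ marked weak paths, with $\ell-s\leq p-2$. An ordered pair $(e,g)$ of distinct edges is a {\em conflict} if
\begin{itemize}
\item $e$ and $g$ lie on a common cycle of length at most $p+1$, or
\item $g$ lies on a path that starts at an end of $e$ and is either cheap, or weak of length at most $p-1$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:order}, a vertex starts $O(\lambda^{p-2})=O(d^{p-1})$ cheap paths. With Lemma~\ref{lem:short}, it follows that each edge is the first member of $O(d^{p-1})$ conflicts.

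We shall colour $B$ first, and then $F$ with a disjoint palette. A colouring of $B$ is {\em valid} if
\begin{itemize}
\item[(V1)] each $B$-path of length $p+1$ has at least $p$ colours;
\item[(V2)] each cycle in $B$ of length at least $p+2$ has at least $p+1$ colours.
\end{itemize}
Given a colouring of $B$, let $\Gamma$ be the graph on $F$ that joins distinct $e$ and $g$ in each of these cases:
\begin{itemize}
\item[(F1)] $(e,g)$ is a conflict;
\item[(F2)] $e$ and $g$ are the parent edges of the two ends of a $B$-path of length $p-1$;
\item[(F3)] $g$ is the parent edge of the last vertex of a non-rainbow $B$-path of length $p$ that starts at an end of $e$.
\end{itemize}
Among the parent edges of a vertex set $S$, rule (F2) joins at most $\rho(B)^{p-1}|S|$ pairs. Hence $\Gamma$ has density $O(d^{p-1})$ provided that
\begin{equation}
\label{eq:few}
\text{each vertex starts $O(d^{p-1})$ non-rainbow $B$-paths of length $p$.}
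\end{equation}

Call a cycle {\em bad} if it has length at least $p+2$ and at most $p$ colours. Deleting the $F$-edges from a cycle that meets $F$ leaves $B$-paths, possibly of length $0$, which we call its {\em segments}. A {\em staircase} is a cycle with at least two $F$-edges, all rootward for one direction of traversal, whose segments all have length $p-1$.

\begin{lemma}
\label{lem:stair}
Take a valid colouring of $B$ and a proper colouring of $\Gamma$ with disjoint palettes. Then every bad cycle meets both $B$ and $F$. Moreover, it is a staircase or has at least two colours on its $F$-edges.
\end{lemma}
\begin{proof}
A bad cycle meets $B$ because $F$ is a forest, and meets $F$ by (V2). So its $B$-edges have at most $p-1$ colours. By (V1) its segments have length at most $p$, and thus it has at least two $F$-edges. Suppose that they all have the same colour.

Traverse the cycle so that some $F$-edge $g$ is rootward. Let $e$ be the preceding $F$-edge, and $Q$ the segment between them. If $Q$ has length at most $p-2$, then $Q$ followed by $g$ is cheap, contrary to (F1). Length $p$ is excluded by (F3). So $Q$ has length $p-1$. By (F2), $e$ is not the parent edge of the first vertex of $Q$, so $e$ is rootward too. Continuing around the cycle shows that it is a staircase.
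\end{proof}

In Section~\ref{sec:proofs} we exclude the remaining bad cycles, and obtain the following two lemmas.

\begin{lemma}
\label{lem:four}
If $p\geq4$, every simple $(p,d)$-sparse graph $G$ has $\arb_p(G)=O(d^{p-1})$.
\end{lemma}

\begin{lemma}
\label{lem:three}
Every simple $(3,d)$-sparse graph $G$ has $\arb_3(G)=O(d^2)$.
\end{lemma}

They yield our main result.

\begin{theorem}
\label{thm:main}
For each integer $p\geq1$ there is a constant $C_p$ with the following property. If $G$ is a multigraph with at least one edge and $\nabla=\dens{(p-1)/2}(G)$, then
$$\arb_p(G)\leq C_p\nabla^p.$$
If $p\geq3$, then also
$$\arb_p(G)\leq C_p\,\mu(G)\,\nabla^{p-1}.$$
\end{theorem}
\begin{proof}
We have $1\leq\mu(G)\leq2\nabla$, so $d=\lceil\nabla\rceil\leq2\nabla$. For $p=1$, \eqref{eq:nw} gives $\arb_1(G)\leq2d$. For $p=2$, apply Lemma~\ref{lem:two}.

For $p\geq3$, colour the underlying simple graph by Lemma~\ref{lem:four} or Lemma~\ref{lem:three}. Number the edges within each parallel class of $G$, and give each edge the pair formed by its number and the colour of its class. Cycles of length $2$ are rainbow, and any other cycle projects to a cycle of the same length. This proves the second bound. The first follows from $\mu(G)\leq2\nabla$.
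\end{proof}

Together with Lemma~\ref{lem:apex}, this gives:

\begin{corollary}
The least possible degree of $P_p$ in \eqref{eq:noz} is $p$. For fixed $p\geq3$ and all integers $1\leq\mu\leq d$, the maximum of $\arb_p(G)$ over the $(p,d)$-sparse multigraphs with $\mu(G)\leq\mu$ is $\Theta(\mu d^{p-1})$.
\end{corollary}

\section{Proofs of Lemmas \ref{lem:four} and \ref{lem:three}}
\label{sec:proofs}
We first need a tool that combines two kinds of constraints on a colouring. It adapts the weighted minimization used for majority colourings of digraphs by Knox and \v S\'amal \cite{KS} and by Gir\~ao, Kittipassorn and Popielarz \cite{GKP}. We add a penalty for uncoloured elements, which lets the minimization run inside a prescribed family.

Let $X$ be a finite set, with weights $w(f,g)\geq0$ on its ordered pairs and $w(f,f)=0$. A partial colouring $c$ of $X$ is {\em light} if each coloured $f$ satisfies
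$$\sum_{g:\ c(g)=c(f)}w(f,g)\leq1.$$

\begin{lemma}
\label{lem:light}
Let $W$ be a positive integer with $\sum_gw(f,g)\leq W$ for all $f$. Let $\mathcal V$ be a non-empty family of partial colourings of $X$ with $4W+1$ colours, closed under uncolouring elements. Suppose that for each light $c\in\mathcal V$ and each uncoloured $f$, at most $W$ choices of a colour for $f$ lead outside $\mathcal V$. Then $\mathcal V$ contains a light colouring of all of $X$.
\end{lemma}
\begin{proof}
The matrix $w/2W$ has row sums at most $1/2$, so the row vector $\pi=\sum_{k\geq0}\mathbf 1(w/2W)^k$ is well defined and positive. From $\pi=\mathbf 1+\pi w/2W$ we get $\sum_g\pi(g)w(g,f)\leq2W\pi(f)$. Choose $c\in\mathcal V$ minimizing
$$\Phi(c)=\sum_{f\text{ uncoloured}}\pi(f)+\sum_{\substack{f,g\text{ coloured}\\c(f)=c(g)}}\pi(f)w(f,g).$$
Then $c$ is light, since uncolouring an element that violates lightness decreases $\Phi$.

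Suppose that $f$ is uncoloured. Giving it a colour increases the second sum, and these increases, added over all colours, total at most $3W\pi(f)$. At least $3W+1$ colours keep us in $\mathcal V$. One of them causes an increase smaller than $\pi(f)$, and so decreases $\Phi$, a contradiction.
\end{proof}

\medskip\noindent{\bf Proof of Lemma \ref{lem:four}.}
Put $L=(\lambda/d)^{p-1}$. Since $\lambda/d=O(\log2d)$ and $p\geq4$,
\begin{equation}
\label{eq:slack}
L\lambda^2\leq L\lambda^{p-2}=O(d^{p-1}).
\end{equation}
For $f\in B$, let $\mathcal P(f)$ be the set of paths that do not contain $f$, start at a vertex reached from an end of $f$ by at most $p$ rootward steps, and are either marked weak paths of length $p$ or $B$-paths of length $p-1$. By Lemma~\ref{lem:order}, $|\mathcal P(f)|=O(\lambda^{p-1})$.

\smallskip\noindent{\em Colouring $B$.}
For distinct $f,g\in B$, let $w(f,g)$ be the sum of the following contributions:
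\begin{itemize}
\item $2$, if $(f,g)$ is a conflict;
\item $1/(L\lambda^{k-p})$ for each $B$-path of length $k$ with first edge $f$ and last edge $g$, where $2\leq k\leq p+1$;
\item $1/L$ for each path of $\mathcal P(f)$ that contains $g$.
\end{itemize}
As $\lambda^{p-1}/L=d^{p-1}$, we have $\sum_gw(f,g)=O(d^{p-1})$.

When counting colours in a partial colouring, we regard each uncoloured edge as having a colour of its own. Let $\mathcal V$ consist of the partial colourings that are valid in this sense. It contains the empty colouring and is closed under uncolouring. A light partial colouring has these properties:
\begin{itemize}
\item[(L1)] no conflict within $B$ is monochromatic; in particular, $B$-paths of length at most $p-1$ are rainbow;
\item[(L2)] for $2\leq k\leq p+1$, at most $L\lambda^{k-p}$ $B$-paths of length $k$ begin with a given edge and end with an edge of the same colour;
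\item[(L3)] at most $L$ paths of $\mathcal P(f)$ contain the colour of $f$.
\end{itemize}
By (L2), a vertex starts at most $\lambda^i\cdot L\lambda^{j-i+1-p}\cdot\lambda^{k-j}$ $B$-paths of length $k\leq p+1$ whose edges in given positions $i<j$ have the same colour. Thus, for $k\leq p+1$,
\begin{equation}
\label{eq:nonrainbow}
\text{each vertex starts $O(L\lambda^{k+1-p})$ non-rainbow $B$-paths of length $k$.}
\end{equation}

Let $c\in\mathcal V$ be light and let $e\in B$ be uncoloured. We count the colours $\alpha$ for $e$ that destroy validity.

Suppose that (V2) fails on a cycle $\gamma$. Under $c$, the path $\gamma-e$ has exactly $p$ colours, including $\alpha$. By (V1), all of them occur on its first $p+1$ edges. These edges form a non-rainbow path from an end of $e$. By \eqref{eq:nonrainbow}, this accounts for $O(L\lambda^2)$ colours.

For (V1), first set aside the $O(\lambda^{p-2})$ colours that occur on $B$-paths of length at most $p-2$ from an end of $e$. Let another colour $\alpha$ make (V1) fail on a path with edges $g_1,\dots,g_{p+1}$. Any $p-1$ consecutive edges of this path still have distinct colours, and it has at most $p-1$ colours. So its monochromatic pairs are exactly $\{g_1,g_p\}$ and $\{g_2,g_{p+1}\}$. The edge $e$ is in one of them, and by reversal we may assume that $e\in\{g_1,g_2\}$.
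\begin{itemize}
\item If $e=g_1$, then $g_2,\dots,g_{p+1}$ is a non-rainbow path from an end of $e$, and it contains $\alpha$. This accounts for $O(L\lambda)$ colours.
\item If $e=g_2$, there are at most $2\lambda$ choices for $g_1$, then at most $L$ for the path $g_1,\dots,g_p$ by (L2), and then at most $\lambda$ for $g_{p+1}$. This accounts for $O(L\lambda^2)$ colours.
\end{itemize}

None of these estimates depends on the size of the palette. By \eqref{eq:slack}, Lemma~\ref{lem:light} applies with some $W=O(d^{p-1})$. Fix the resulting light valid colouring of $B$.

\smallskip\noindent{\em Colouring $F$.}
Condition \eqref{eq:few} follows from \eqref{eq:nonrainbow}. Enlarge $\Gamma$ by joining distinct $e,g\in F$ when
\begin{itemize}
\item[(F4)] there are an edge $f$ on a $B$-path of length at most $p-2$ from an end of $e$, and a path $P\in\mathcal P(f)$ containing the colour of $f$, such that $g$ is the parent edge of a vertex of $P$.
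\end{itemize}
By (L3), this selects $O(L\lambda^{p-2})$ edges $g$ for each $e$. So we can colour the enlarged graph properly with $O(d^{p-1})$ new colours.

Now no conflict is monochromatic. Hence cycles of length at most $p+1$, weak paths of length $p$, and paths of $p+1$ rootward steps are all rainbow. It remains to show that there is no bad cycle.

\smallskip\noindent{\em Excluding bad cycles.}
Let $\gamma$ be bad, and suppose first that it is a staircase. Each segment has $p-1$ colours. So all segments have the same set of colours, and all $F$-edges of $\gamma$ have the same colour. In the rootward direction, let $f$ be the last edge of a segment, followed by an $F$-edge $e$, a segment $Q$ and an $F$-edge $g$. Then $Q\in\mathcal P(f)$ contains the colour of $f$, and (F4) joins $e$ to $g$, a contradiction.

By Lemma~\ref{lem:stair}, $\gamma$ therefore has at least two colours on its $F$-edges, and at most $p-2$ on its $B$-edges. By (L1), its segments have length at most $p-2$ and are rainbow.

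Number the vertices of $\gamma$ cyclically so that $v_{p+1}$ is the smallest, and write $e_i=v_iv_{i+1}$. Let $P=v_1\dots v_{p+1}$, and let $R$ be the rest of the cycle, which starts with $e_{p+1}$ and ends with $e_0\neq e_{p+1}$. The path $P$ is weak, hence rainbow, so it carries all the colours of $\gamma$. In particular it has at least two $F$-edges. There are four cases.

\smallskip\noindent{\em Case 1: $e_0$ is the parent edge of $v_1$.}
Let $e_j$ be the edge of $P$ with the colour of $e_0$, and let $e_i$ be the first $F$-edge of $P$. Then $e_j\in F$, $i\leq j$ and $i-1\leq p-2$. Let $v_h$ be the smallest of $v_i,\dots,v_j$.

If $h>i$, then $P$ consists of a $B$-path and the two marked weak paths $v_i\dots v_h$ and $v_h\dots v_{p+1}$. So $P$ is cheap and $(e_0,e_j)$ is a conflict.

If $h=i$, consider the path $v_jv_{j-1}\dots v_1v_0$, of length $j\leq p$. When $j>i$, it consists of the marked weak path $v_j\dots v_i$, a $B$-path and a rootward step. When $j=i$, it consists of at most $p-2$ edges of $B$ and a rootward step. In both cases it is cheap, so $(e_j,e_0)$ is a conflict. Either way, a conflict is monochromatic, which is impossible.

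\smallskip\noindent{\em Case 2: $e_0$ is the parent edge of $v_0$.}
Take the longest run of consecutive $F$-edges of $\gamma$ ending with $e_0$. Since no vertex has two parent edges, all its steps are rootward. So it has length at most $p$. Its vertices decrease to $v_1$, so it avoids $v_{p+1}$. Its first edge $e$ and the preceding edge $f\in B$ therefore lie in $R$. Now $P\in\mathcal P(f)$, and $P$ contains the colour of $f$. Rule (F4) joins $e$ to every $F$-edge of $P$, although one of them has the colour of $e$.

\smallskip\noindent{\em Case 3: $e_0\in B$ and $R$ meets $F$.}
Let $e$ be the last $F$-edge of $R$, and put $f=e_0$. Then $f$ lies on a $B$-path of length at most $p-2$ from an end of $e$, and $P\in\mathcal P(f)$. Rule (F4) gives the same contradiction.

\smallskip\noindent{\em Case 4: $R$ is a $B$-path.}
Let $e_j\in B$ be the edge of $P$ with the colour of $e_{p+1}$. We have $j\neq1$, as otherwise these two edges lie in one segment. The path $v_{j+1}\dots v_{p+1}v_{p+2}$ is a weak path followed by an edge of $B$, and has length $p-j+1$. It is cheap if $j\geq3$. It is also cheap if $j=2$, because then one of $e_3,\dots,e_p$ is in $F$. So $(e_j,e_{p+1})$ is a monochromatic conflict. This last contradiction proves the lemma.
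\qed

\bigskip
For $p=3$ the first inequality of \eqref{eq:slack} fails. Here we colour $B$ at random instead, as Alon, McDiarmid and Reed \cite{AMR} did for acyclic colourings. We use the Local Lemma \cite{EL,AS} in the following form. Let each of finitely many events $A$ be determined by a non-empty set $X_A$ of independent variables. If every variable $e$ satisfies
\begin{equation}
\label{eq:lll}
\sum_{A:\ e\in X_A}2^{|X_A|}\Pr(A)\leq\frac12,
\end{equation}
then some outcome avoids all the events. Indeed, with $x_A=2^{|X_A|}\Pr(A)$, the product of $1-x_{A'}$ over the events $A'$ sharing a variable with $A$ is at least $2^{-|X_A|}$, which is the usual hypothesis.

\medskip\noindent{\bf Proof of Lemma \ref{lem:three}.}
{\em Colouring $B$.}
Call two edges {\em partners} if they are the first and last edges of a $B$-path of length $3$. An edge has at most $D=\lceil2\lambda^2\rceil$ partners. Put $m=\lceil\sqrt d\,\rceil$. Colour the edges of $B$ independently and uniformly with $N=Cd^2$ colours, where $C$ is a large absolute constant. We avoid the following events:
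\begin{itemize}
\item[(i)] two edges of $B$ that share an end, or lie on a common cycle of $G$ of length at most $4$, get the same colour;
\item[(ii)] a $B$-path of length $4$ gets at most two colours;
\item[(iii)] a cycle in $B$ of length $k\geq5$ gets at most three colours;
\item[(iv)] the $2r\geq4$ edges of $B$ on a staircase get at most two colours;
\item[(v)] an edge and $m$ of its partners all get the same colour.
\end{itemize}
A given edge is involved in $O(d^2)$ events of type (i), by Lemma~\ref{lem:short}, and in $O(\lambda^3)$ of type (ii). It lies on at most $\lambda^{k-2}$ cycles of $B$ of length $k$. It lies on at most $4\lambda^{2r-1}$ staircases with $2r$ edges in $B$, since a rootward step is determined by its first vertex. Finally, it is involved in at most
$$\binom Dm+D\binom{D-1}{m-1}=(m+1)\binom Dm\leq\Bigl(\frac{2{\rm e}D}{m}\Bigr)^m$$
events of type (v). The probability that $k$ given edges get at most $s$ colours is at most $N^s(s/N)^k$. So the sum in \eqref{eq:lll} is at most
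$$O\Bigl(\frac{d^2}{N}\Bigr)+O\Bigl(\frac{\lambda^3}{N^2}\Bigr)+\sum_{k\geq5}\frac{6^k\lambda^{k-2}}{N^{k-3}}+\sum_{r\geq2}\frac{4^{2r+1}\lambda^{2r-1}}{N^{2r-2}}+2\Bigl(\frac{4{\rm e}D}{mN}\Bigr)^m.$$
Both series are geometric, with first term $O(\lambda^3/N^2)$. As $\lambda^3=O(d^4)$ and $D/m=O(d^2)$, the total is at most $1/2$ for large $C$, uniformly in $d$.

Fix a colouring that avoids all the events. It is proper and valid. By (v), a vertex starts at most $2\lambda m=O(d^2)$ non-rainbow $B$-paths of length $3$, so \eqref{eq:few} holds.

\smallskip\noindent{\em Colouring $F$.}
An {\em $\alpha$-hop} consists of at most one $B$-edge, of colour $\alpha$, followed by a rootward step. An {\em $\alpha$-valley} is a path $ztt'z'$ in which $tt'\in B$ has colour $\alpha$, and $z,z'$ are the parents of $t,t'$. As the colouring of $B$ is proper, distinct $\alpha$-valleys have disjoint interiors. Among those with both ends in a set $S$, at most $|S|$ have an interior vertex in $S$, and at most $d|S|$ do not. So the multigraph with an edge $zz'$ for each $\alpha$-valley is $(2d+2)$-degenerate. We can therefore assign each $\alpha$-valley to one of its ends, with at most $2d+2$ of them assigned to any vertex. Do this for every $\alpha$.

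Enlarge the graph $\Gamma$ of Section~\ref{sec:bounds} by joining distinct $e,g\in F$ when, for some $\alpha$,
\begin{itemize}
\item[(F5)] $g$ lies on a sequence of one or two $\alpha$-hops from an end of $e$; or
\item[(F6)] $e$ is the parent edge of the larger interior vertex of an $\alpha$-valley $Q'$, and $g$ lies on an $\alpha$-valley assigned to a vertex $z$, where $z$ is an end of $Q'$ or is joined to an end of $Q'$ by an edge of colour $\alpha$.
\end{itemize}
For a given $e$, rule (F5) selects $O(\lambda)$ edges, because the first $B$-edge used determines $\alpha$. In (F6), Lemma~\ref{lem:order}(c) with $k=1$ leaves $O(d)$ choices for the middle edge of $Q'$, which determines $Q'$ and $\alpha$. There are then at most four choices for $z$, and $O(d)$ for $g$. So we can colour the enlarged graph properly with $O(d^2)$ new colours. Cycles of length at most $4$ are rainbow, by (i) and (F1).

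\smallskip\noindent{\em Excluding bad cycles.}
Let $\gamma$ be bad. By (iv) it is not a staircase. By Lemma~\ref{lem:stair}, it has exactly two colours on its $F$-edges and one colour $\alpha$ on its $B$-edges. Its segments have length at most $1$, so it has at least three $F$-edges.

Suppose that, in some direction, two successive $F$-edges of $\gamma$ are rootward. By (F5), they and the preceding $F$-edge have three different colours, which is impossible. Hence the $F$-edges are alternately rootward and not rootward, and there are at least four of them. A non-rootward edge and the next rootward one are separated by a $B$-edge, since no vertex has two parent edges. Thus the $F$-edges of $\gamma$ pair up into at least two edge-disjoint $\alpha$-valleys.

Let $Q$ be one of these valleys, assigned to its end $z$, and let $Q'$ be the next valley along $\gamma$ on the side of $z$. The two $F$-edges of $Q$ have different colours by (F5). By (F6), an $F$-edge of $Q'$ has a third colour, a contradiction.
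\qed

\section{Small Multiplicities when $p=2$}
\label{sec:two}
For $p=2$, Lemma~\ref{lem:apex} gives a lower bound of order $\mu d$. Lemma~\ref{lem:two} matches it when $\mu$ is of order $d$. For smaller $\mu$ we come within a logarithmic factor.

\begin{proposition}
Every $(2,d)$-sparse multigraph $G$ with at least one edge has $\arb_2(G)=O(\mu(G)\,d\log2d)$.
\end{proposition}
\begin{proof}
As in Theorem~\ref{thm:main}, we may assume that $G$ is simple. Take $B$, $F$ and $\lambda$ from Lemma~\ref{lem:order}. Alon, McDiarmid and Reed \cite{AMR} proved that a simple graph of maximum degree $\Delta$ has a proper edge colouring with $O(\Delta)$ colours and no two-coloured cycle. Colour $B$ in this way. With $O(\lambda)$ new colours, make each $e\in F$ differ from every other edge that is the parent edge of an end of $e$, or of a $B$-neighbour of such an end.

A cycle with at most two colours must have exactly one from each palette. So it has no two consecutive edges in $B$, and it has at least two edges in $F$. Traverse it so that one of these is rootward. This edge and the preceding $F$-edge have different colours, a contradiction.
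\end{proof}

A positive answer to the following question would extend \eqref{eq:fine} to $p=2$.

\begin{problem}
Is $\arb_2(G)=O(d)$ for all simple $(2,d)$-sparse graphs $G$?
\end{problem}

We have made no attempt to optimize the constants, which grow quickly in Lemma~\ref{lem:order}.

\begin{problem}
How does the least constant $C_p$ in Theorem~\ref{thm:main} grow with $p$?
\end{problem}

\end{document}
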